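\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}[1]{\widetilde{#1}}

\title{An Elementary Proof of the Morita Invariance\\ of Linearizability for Singular Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zambon showed that Hausdorff Morita equivalence preserves the linearizability of a singular foliation around an embedded leaf. We give a short proof which needs only tubular neighborhoods, partitions of unity and ordinary differential equations. It applies without change to every embedded submanifold to which the foliation is tangent.
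\end{abstract}

\section{Introduction}

A \emph{singular foliation} on a manifold $M$, in the sense of \cite{AS}, is an involutive and locally finitely generated module $\cF$ of vector fields. Along an embedded leaf $L$, the linear parts of these vector fields generate a singular foliation $\cF_\lin$ on the normal bundle $\nu L$. One calls $\cF$ \emph{linearizable} around $L$ if some tubular neighborhood embedding identifies the two near $L$.

Two singular foliations are \emph{Hausdorff Morita equivalent} \cite{GZ} if they have a common pullback by surjective submersions with connected fibers. The purpose of this note is to give a simpler proof of the following result of Zambon \cite[Theorem~3.1]{Z}.

\begin{Theorem*}[Theorem~\ref{thm:main}]
Suppose that the embedded leaves $L_1$ and $L_2$ correspond under a Hausdorff Morita equivalence between $(M_1,\cF_1)$ and $(M_2,\cF_2)$. Then the linearizability of $\cF_1$ around $L_1$ is equivalent to that of $\cF_2$ around $L_2$.
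\end{Theorem*}

Our tool is the following criterion, in which $I_L$ is the ideal of functions vanishing on $L$.

\begin{Proposition*}[Proposition~\ref{prop:crit}]
$\cF$ is linearizable around $L$ if and only if some Euler-like vector field $X$ satisfies $[X,\cF]\subset I_L\cF$ near each point of $L$.
\end{Proposition*}

The strategy of encoding a linearization by an Euler-like vector field, lifting it with a connection, and pushing it down with local sections is taken from \cite{Z}. The criterion used there \cite[Proposition~2.20]{Z}, which extends one of Cerveau \cite[Section~8]{C}, has two conditions: $[X,\cF]\subset\cF$, and the faithfulness of the normal representation of the isotropy Lie algebra. The inclusion $[X,\cF]\subset I_L\cF$ appears as a step in its proof. We take this inclusion as the only condition, and work modulo $I_L\cF$ throughout. The theorem then reduces to two computations.
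\begin{itemize}
\item The criterion follows by differentiating local generators of $\cF$ along one explicit flow, see \eqref{eq:ode}. The flow is the one with which Bursztyn, Lima and Meinrenken linearize Euler-like vector fields \cite[Section~2.3]{BLM}, and comparing generators through a linear differential equation is a standard device, see \cite{GY}. This computation replaces the use in \cite{Z} of deformation spaces, of the correspondence between Euler-like vector fields and tubular neighborhoods, of the Lie algebroid of the leaf, of the splitting theorem, and of the theorem on flows of infinitesimal symmetries.
\item The descent along a submersion follows from the fundamental theorem of calculus in a chart, see \eqref{eq:ftc}. This replaces the transport of $X$ by vertical flows and the results needed to control it \cite[Lemma~2.7 and Proposition~2.9]{Z}.
\end{itemize}
Apart from definitions, the proof takes nothing from the theory of singular foliations. Of the leaf $L$, it uses only that $L$ is embedded and that $\cF$ is tangent to it.

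The last section, which is not needed for the theorem, shows that the connectedness of the fibers cannot be dropped, and applies the method to leaves with finite fundamental group.

\section{Singular foliations and their linearization}

We fix the definitions and prove the criterion. Submanifolds are embedded, but need not be closed.

\subsection{Singular foliations}

A \emph{singular foliation} on $M$ is a $C^\infty(M)$-module $\cF$ of compactly supported vector fields which is closed under the Lie bracket and locally finitely generated. The last condition means that every point has a neighborhood $U$ with \emph{generators} $Y_1,\dots,Y_r\in\cF$: on $U$, each element of $\cF$ is a combination of the $Y_i$ with smooth coefficients.

We write $\cF_p$ for the module of germs at $p$ of elements of $\cF$. By a partition of unity, a compactly supported vector field belongs to $\cF$ as soon as its germ at every $p$ belongs to $\cF_p$. Equality of singular foliations can therefore be checked locally. For $U$ open, $\cF|_U$ consists of the elements of $\cF$ supported in $U$.

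Let $\pi\colon P\to M$ be a submersion. The \emph{pullback} $\pi^{-1}\cF$ is spanned over $C_c^\infty(P)$ by the vector fields that are $\pi$-related to elements of $\cF$. A \emph{product chart} at $q\in P$ identifies a neighborhood of $q$ with $U\times B$, where $U\subset M$ is open and $B\subset\RR^k$ is an open ball centered at $0$, so that $\pi(m,z)=m$ and $q=(\pi(q),0)$. We regard vector fields on $U$ as $z$-independent vector fields on $U\times B$. In the chart, the lifts of a vector field $Y$ are the sums of $Y$ and a vertical vector field. Hence, if the $Y_i$ are generators on $U$, the germs of $\pi^{-1}\cF$ at points of the chart are generated by
\begin{equation}\label{eq:gen}
Y_1,\dots,Y_r,\ \partial_{z_1},\dots,\partial_{z_k}.
\end{equation}

\subsection{The linearized foliation}

Let $L\subset M$ be a submanifold and $\nu L=TM|_L/TL$. A \emph{tubular neighborhood embedding} is an open embedding $\psi\colon V\to M$ of an open neighborhood $V\subset\nu L$ of the zero section, which induces the identity on $L$ and on its normal bundle. There is always one with $V=\nu L$ and with image inside a prescribed neighborhood of $L$.

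A vector field $Y$ tangent to $L$ has a \emph{linear part} $Y_\lin$. It is the vector field on $\nu L$ whose flow is induced by the derivative of the flow of $Y$, and the same relation holds for time-dependent vector fields. In coordinates $(x,y)$ with $L=\{y=0\}$, and in vector notation,
\[
Y=u(x,y)\,\partial_x+v(x,y)\,\partial_y,\qquad
Y_\lin=u(x,0)\,\partial_x+\bigl(\partial_yv(x,0)\,y\bigr)\,\partial_y,
\]
where $v(x,0)=0$. Thus $(fY)_\lin=(f|_L)\,Y_\lin$, and $Y_\lin$ commutes with the Euler vector field $E=y\,\partial_y$. We call $Y$ \emph{Euler-like} if $Y_\lin=E$, that is, if
\begin{equation}\label{eq:euler}
u=O(|y|),\qquad v=y+O\bigl(|y|^2\bigr).
\end{equation}
An Euler-like vector field vanishes on $L$. No completeness is assumed.

\begin{Definition}
A submanifold $L$ is \emph{invariant} if all elements of $\cF$ are tangent to it; embedded leaves are examples. In that case, $\cF_\lin$ denotes the $C_c^\infty(\nu L)$-span of $\{Y_\lin: Y\in\cF\}$. The foliation $\cF$ is \emph{linearizable} around $L$ if some tubular neighborhood embedding $\psi\colon V\to M$ carries $\cF_\lin|_V$ onto $\cF|_{\psi(V)}$.
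\end{Definition}

For leaves, this is the definition of \cite{Z}. If the $Y_i$ generate $\cF$ on $U$, then the $(Y_i)_\lin$ generate $\cF_\lin$ over $U\cap L$.

\subsection{A linearization criterion}

Let $L$ be an invariant submanifold and $p\in L$. For vector fields defined near $p$, we write
\[
X\equiv X'\ \text{ at } p
\]
if the germ of $X-X'$ lies in $I_L\cF_p$. In terms of generators, this says that $X-X'=\sum_j a_jY_j$ near $p$, for smooth functions $a_j$ vanishing on $L$.

\begin{Definition}
A vector field $X$ is \emph{admissible at $p$} if it is Euler-like near $p$ and $[X,Y]\equiv0$ at $p$ for all $Y\in\cF_p$. It is \emph{admissible along $L$} if it is defined on a neighborhood of $L$ and admissible at every point of $L$.
\end{Definition}

It suffices to test the bracket condition on generators, since $[X,fY]=f[X,Y]+X(f)Y$ and $X(f)$ vanishes on $L$.

\begin{Lemma}\label{lem:stable}
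If $X$ is admissible at $p$ and $X'\equiv X$ at $p$, then $X'$ is admissible at $p$.
\end{Lemma}

\begin{proof}
Let $f$ vanish on $L$ and let $Y,Y'\in\cF_p$. Then $(fY)_\lin=0$. Since $Y'$ is tangent to $L$, the function $Y'(f)$ vanishes on $L$, so $[fY,Y']=f[Y,Y']-Y'(f)Y\equiv0$.
\end{proof}

\begin{Proposition}\label{prop:crit}
A singular foliation $\cF$ is linearizable around an invariant submanifold $L$ if and only if there is a vector field which is admissible along $L$.
\end{Proposition}

\begin{proof}
``$\Rightarrow$'' If $\psi$ linearizes $\cF$, then $\psi_*E$ is Euler-like and commutes with the vector fields $\psi_*(Y_\lin)$, $Y\in\cF$, which generate $\cF$ near $L$.

``$\Leftarrow$'' Let $X$ be admissible along $L$. Using any tubular neighborhood embedding, identify $\nu L$ with a neighborhood of $L$ in the domain of $X$; this does not change linear parts. Let $\kappa_t$ be the multiplication by $t$ on $\nu L$. For $Y$ tangent to $L$, in vector bundle coordinates,
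\[
Y^t:=\kappa_t^*Y=u(x,ty)\,\partial_x+t^{-1}v(x,ty)\,\partial_y .
\]
This family extends smoothly to $t=0$, with $Y^0=Y_\lin$, and $(Y^t)_\lin=Y_\lin$ for all $t$. For $t>0$ we have $\partial_tY^t=t^{-1}[E,Y^t]$, because $\kappa_t$ is the flow of $E$ at time $\log t$.

As $X^0=E$, the time-dependent vector field
\[
Z_t:=t^{-1}\bigl(X^t-E\bigr)
\]
is smooth also at $t=0$. It vanishes on $L$ and has zero linear part. Its flow $\psi_t$, with $\psi_0=\mathrm{Id}$, is therefore defined for all $t\in[0,1]$ on an open neighborhood of $L$, and induces the identity on $L$ and on its normal bundle. So $\psi_1$ is a tubular neighborhood embedding. We show that it linearizes $\cF$.

Fix $p\in L$. On a neighborhood $U$ of $p$ we have generators $Y_1,\dots,Y_r$ and relations $[X,Y_i]=\sum_ja_{ij}Y_j$, with $a_{ij}\in C^\infty(U)$ vanishing on $L$. Since $\kappa_t(\psi_t(p))=p$, there is a neighborhood $O$ of $p$ with $\kappa_t(\psi_t(O))\subset U$ for all $t\in[0,1]$. For $t>0$,
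\[
\partial_tY_i^t+\bigl[Z_t,Y_i^t\bigr]=t^{-1}\bigl[X^t,Y_i^t\bigr]=t^{-1}\kappa_t^*[X,Y_i].
\]
Pulling back by $\psi_t$, we obtain on $O$
\begin{equation}\label{eq:ode}
\frac{\dd}{\dd t}\,\psi_t^*Y_i^t=\sum_jA_{ij}(t)\,\psi_t^*Y_j^t,
\qquad A_{ij}(t):=\frac{a_{ij}\circ\kappa_t\circ\psi_t}{t}.
\end{equation}
The numerator of $A_{ij}$ vanishes at $t=0$, because $\kappa_0$ takes values in $L$. Hence $A$ is smooth on $[0,1]\times O$, and \eqref{eq:ode} holds also at $t=0$.

At each point of $O$, \eqref{eq:ode} is a linear ordinary differential equation. Its fundamental matrix $G$, defined by $\partial_tG=AG$ and $G(0)=\mathrm{Id}$, is smooth on $[0,1]\times O$ and invertible, and
\[
\psi_1^*Y_i=\sum_jG_{ij}(1)\,(Y_j)_\lin .
\]
So the $\psi_1^*Y_i$ and the $(Y_i)_\lin$ generate the same module on $O$. Let $V$ be the union of the sets $O$ as $p$ ranges over $L$. Then $\psi_1$ carries $\cF_\lin|_V$ onto $\cF|_{\psi_1(V)}$.
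\end{proof}

\subsection{Hausdorff Morita equivalence}

\begin{Definition}[{\cite[Definition~2.1]{GZ}}]
A \emph{Hausdorff Morita equivalence} between $(M_1,\cF_1)$ and $(M_2,\cF_2)$ consists of a manifold $P$ and surjective submersions $\pi_i\colon P\to M_i$, $i=1,2$, with connected fibers and with $\pi_1^{-1}\cF_1=\pi_2^{-1}\cF_2$.
\end{Definition}

Leaves $L_1\subset M_1$ and $L_2\subset M_2$ \emph{correspond} if $\pi_1^{-1}(L_1)=\pi_2^{-1}(L_2)$.

\section{The main theorem}

\begin{Theorem}[Zambon \cite{Z}]\label{thm:main}
Suppose that the embedded leaves $L_1$ and $L_2$ correspond under a Hausdorff Morita equivalence between $(M_1,\cF_1)$ and $(M_2,\cF_2)$. Then the linearizability of $\cF_1$ around $L_1$ is equivalent to that of $\cF_2$ around $L_2$.
\end{Theorem}

To obtain the theorem, apply the next proposition to $\pi_1$ and to $\pi_2$.

\begin{Proposition}\label{prop:sub}
Let $\cF$ be a singular foliation on $M$ and $L$ an invariant submanifold. Let $\pi\colon P\to M$ be a submersion whose fibers over the points of $L$ are non-empty and connected. Then $\cF$ is linearizable around $L$ if and only if $\pi^{-1}\cF$ is linearizable around $\w L:=\pi^{-1}(L)$.
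\end{Proposition}

By \eqref{eq:gen}, $\w L$ is invariant for $\pi^{-1}\cF$. At points of $P$, admissibility and $\equiv$ refer to $\pi^{-1}\cF$ and $\w L$. Again by \eqref{eq:gen}, a vertical vector field vanishing on $\w L$ is $\equiv0$.

In view of Proposition~\ref{prop:crit}, we have to transfer admissible vector fields in both directions. We first do so in a chart.

\begin{Lemma}\label{lem:chart}
Fix a product chart $U\times B$ at $q\in\w L$, and let $p=\pi(q)$. A vector field $\w X$ is admissible at $q$ if and only if $\w X\equiv H$ at $q$ for some vector field $H$, defined near $p$ in $M$, which is admissible at $p$.
\end{Lemma}

\begin{proof}
Let $H$ be admissible at $p$. Regarded as a vector field near $q$, it is Euler-like, commutes with the $\partial_{z_l}$, and satisfies $[H,Y_i]\equiv0$. So it is admissible at $q$, and by Lemma~\ref{lem:stable} so is every $\w X\equiv H$.

Conversely, let $\w X$ be admissible at $q$. Write
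\[
\w X(m,z)=H_z(m)+W(m,z),
\]
with $H_z(m)\in T_mM$ and $W$ vertical. Apply \eqref{eq:euler} to $\w X$, with $(x,z)$ as coordinates along $\w L$. It shows, after shrinking the chart, that $W$ vanishes on $\w L$ and that $H_0$ is Euler-like.

The brackets of $W$ with the generators \eqref{eq:gen} are vertical. So the $TM$-components of the relations $[\w X,Y_i]\equiv0$ and $[\partial_{z_l},\w X]\equiv0$ read, after shrinking the chart again,
\[
[H_z,Y_i]=\sum_ja_{ij}(\cdot,z)\,Y_j,\qquad
\frac{\partial H_z}{\partial z_l}=\sum_jb_{lj}(\cdot,z)\,Y_j,
\]
where $a_{ij},b_{lj}\in C^\infty(U\times B)$ vanish on $\w L$. The first equation, at $z=0$, shows that $H:=H_0$ is admissible at $p$. The second gives
\begin{equation}\label{eq:ftc}
H_z-H_0=\sum_j\biggl(\int_0^1\sum_lz_l\,b_{lj}(\cdot,\tau z)\,\dd\tau\biggr)Y_j .
\end{equation}
These coefficients are smooth on $U\times B$ and vanish on $\w L$. Since also $W\equiv0$, we get $\w X\equiv H$ at $q$.
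\end{proof}

\begin{proof}[Proof of ``$\Rightarrow$'' in Proposition~\ref{prop:sub}]
Let $X$ be admissible along $L$, and let $\w X$ be its lift to a subbundle of $TP$ complementary to $\ker\dd\pi$. Like $X$, the lift vanishes over $L$. In a product chart at any $q\in\w L$, the difference $\w X-X$ is thus vertical and vanishes on $\w L$, so $\w X\equiv X$. By Lemma~\ref{lem:chart}, $\w X$ is admissible along $\w L$.
\end{proof}

\begin{proof}[Proof of ``$\Leftarrow$'' in Proposition~\ref{prop:sub}]
Let $\w X$ be admissible along $\w L$. Each local section $s$ of $\pi$ with values in the domain of $\w X$ defines a local vector field on $M$,
\[
X_s:=\dd\pi\circ\w X\circ s .
\]

\emph{Claim: for $p\in L$ and $s$ defined near $p$, the vector field $X_s$ is admissible at $p$, and its class modulo $\equiv$ at $p$ does not depend on $s$.}

Let $q\in\pi^{-1}(p)$. By Lemma~\ref{lem:chart}, on an open neighborhood $Q$ of $q$ we have
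\[
\w X=H+\sum_jc_jY_j+(\text{a vertical vector field}),
\]
where $H$ is admissible at $p$ and the $c_j\in C^\infty(Q)$ vanish on $\w L$. For every $s$ with $s(p)\in Q$, it follows that
\[
X_s=H+\sum_j(c_j\circ s)\,Y_j\equiv H\quad\text{at } p.
\]
Taking $q=s(p)$, we see that $X_s$ is admissible at $p$, by Lemma~\ref{lem:stable}, and that its class depends only on $s(p)$. Local sections pass through every point of $\pi^{-1}(p)$, so this class is a function on $\pi^{-1}(p)$. It is constant on each $Q\cap\pi^{-1}(p)$, and the fiber is connected. This proves the claim.

Now cover $L$ by the domains of such sections $s_\alpha$. Take a subordinate partition of unity $\{\rho_\alpha\}$ on the union of these domains, and set
\[
X:=\sum_\alpha\rho_\alpha X_{s_\alpha}.
\]
Let $p\in L$, and let $s$ be one of these sections defined at $p$. Near $p$, only the finitely many $\alpha$ with $p\in\operatorname{supp}\rho_\alpha$ contribute, and by the claim
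\[
X-X_s=\sum_\alpha\rho_\alpha\,(X_{s_\alpha}-X_s)\equiv0\quad\text{at } p.
\]
By Lemma~\ref{lem:stable}, $X$ is admissible along $L$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An example and an application}

\subsection{An example}

Proposition~\ref{prop:sub} fails for disconnected fibers, as the following variant of \cite[Example~4.9]{Z} shows.

\begin{Example}
On $M=S^1\times\RR$, let $\cF$ be generated by $Y=\partial_\theta+y^2\partial_y$, and let $L=\{y=0\}$. All leaves of $\cF_\lin$ are circles, while $L$ is the only compact leaf of $\cF$. So $\cF$ is not linearizable around $L$. Its pullback to the universal cover $\RR^2$ is linearizable around $\{y=0\}$: the tubular neighborhood embedding $(\theta,y)\mapsto\bigl(\theta,y/(1-\theta y)\bigr)$, defined for $\theta y<1$, carries $\partial_\theta$ to $Y$.
\end{Example}

\subsection{Restrictions to slices}

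Let $L$ be an embedded leaf. A \emph{slice} at $p\in L$ is a small submanifold $N$ through $p$ with $T_pM=T_pN\oplus T_pL$. The elements of $\cF$ tangent to $N$ induce a singular foliation $\cF_N$ on it. In \cite[Corollary~4.15]{Z}, the linearizability of $\cF$ is deduced from that of $\cF_N$ under a hypothesis on a Lie groupoid inducing $\cF$. Lemma~\ref{lem:chart} gives the same conclusion under a hypothesis on $L$ alone. For related results on formal neighborhoods of simply connected leaves, see \cite{FLG,LGR}.

Here, and only here, we use the splitting theorem (\cite[Theorem~1.1]{C}, \cite[Section~1.3]{AS}). It states that, after shrinking $N$, a neighborhood of $p$ can be identified with $N\times B$, for a ball $B$, so that $\cF$ becomes the pullback of $\cF_N$ by the first projection. As $L$ is embedded, we may assume that it meets this neighborhood in $\{p\}\times B$.

\begin{Corollary}
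Let $L$ be an embedded leaf with finite fundamental group, and $N$ a slice at $p\in L$. If $\cF_N$ is linearizable around $p$, then $\cF$ is linearizable around $L$.
\end{Corollary}

\begin{proof}
For $m\in L$, let $\cA_m$ be the set of germs admissible at $m$, modulo $\equiv$. It is an affine space, possibly empty. Admissibility and $\equiv$ are open conditions on $m$, so the $\cA_m$ are the stalks of a sheaf $\cA$ on $L$. Define $\cA^N$ in the same way for $\cF_N$ and the leaf $\{p\}$. It is non-empty by Proposition~\ref{prop:crit}.

Regarding vector fields on $N$ as vector fields on $N\times B$ gives an affine map $\cA^N\to\cA_{(p,z)}$ for each $z\in B$. It is well defined and surjective by Lemma~\ref{lem:chart}. It is injective, as one sees by restricting the $TN$-component of a relation $H\equiv H'$ to $N\times\{z\}$. The same argument applies to a slice at any other point of $L$. So $\cA$ is a locally constant sheaf of non-empty affine spaces.

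The finite group $\pi_1(L,p)$ acts affinely on $\cA_p$ by monodromy, and fixes the barycenter of any orbit. Hence $\cA$ has a global section. Gluing local representatives of it with a partition of unity, as at the end of Section~3, gives a vector field admissible along $L$. Now apply Proposition~\ref{prop:crit}.
\end{proof}

\end{document}
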